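# A short proof of the Bloom bounds for sparse commutator forms

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of the theorem of Lerner, Lorist and Ombrosi on Bloom weighted bounds for the sparse forms associated to iterated commutators. One argument covers all exponents and gives a single estimate that implies both of their quantitative bounds. For Calderón–Zygmund operators the resulting dependence on the two weights is optimal. This settles the sharpness question left open in their paper.

## 1. Introduction

Write $\langle h\rangle_Q=|Q|^{-1}\int_Qh$, $\langle h\rangle_{r,Q}=\langle |h|^r\rangle_Q^{1/r}$ and $w(Q)=\int_Qw$. The symbol $\|\cdot\|_p$ denotes the unweighted (quasi-)norm. As usual,
$$[w]_{A_p}=\sup_Q\langle w\rangle_Q\langle w^{-1/(p-1)}\rangle_Q^{p-1},\qquad [w]_{\mathrm{RH}_a}=\sup_Q\frac{\langle w\rangle_{a,Q}}{\langle w\rangle_Q}.$$

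Let $\mathcal S$ be an $\eta$-sparse family in a dyadic lattice of $\mathbb R^n$. That is, there are disjoint sets $E_Q\subseteq Q$ with $|E_Q|\ge\eta|Q|$ for $Q\in\mathcal S$. As in [LLO], any two cubes of the lattice have a common ancestor. For $b\in L^1_{\rm loc}$ and an integer $m\ge1$, consider
$$\mathcal B^m_{\mathcal S,b,r,s}(f,g)=\sum_{Q\in\mathcal S}\big\langle|b-\langle b\rangle_Q|^mf\big\rangle_{r,Q}\langle g\rangle_{s',Q}|Q|.$$

We assume
$$1\le r<p,q<s\le\infty,\qquad \mu\in A_{p/r},\qquad\lambda\in A_{q/r}\cap\mathrm{RH}_{(s/q)'},$$
and abbreviate the three characteristics to $[\mu]$, $[\lambda]$ and $[\lambda]_{\rm RH}$. Put
$$\alpha=-\frac1t=\frac1{pm}-\frac1{qm},\qquad\nu^{1+\alpha}=\mu^{\frac1{pm}}\lambda^{-\frac1{qm}},\qquad M^\#_\nu b=\sup_Q\frac{\chi_Q}{\nu(Q)}\int_Q|b-\langle b\rangle_Q|,$$
and
$$\|b\|_*=\begin{cases}\|b\|_{\mathrm{BMO}_\nu^{\alpha n}}=\sup_Q\nu(Q)^{-1-\alpha}\int_Q|b-\langle b\rangle_Q|,&p\le q,\\[1mm] \|M_\nu^\#b\|_{L^t(\nu)},&q\le p.\end{cases}$$
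The two definitions agree when $p=q$.

### What was known

The subject begins with Bloom [B]. The case $p=q$, $s=\infty$ was treated by Lerner, Ombrosi and Rivera-Ríos [LOR1, LOR2] for $r=1$, and by Li [Li2] for $r>1$. The case $p\ne q$, $r=m=1$, $s=\infty$ is due to Hytönen, Oikari and Sinko [HOS] and to Hänninen, Lorist and Sinko [HLS]. The general result is the following.

**Theorem A** (Lerner–Lorist–Ombrosi [LLO, Theorem 5.1]). *The estimate*
$$\mathcal B^m_{\mathcal S,b,r,s}(f,g)\lesssim C(\mu,\lambda)\,\|b\|_*^m\,\|f\|_{L^p(\mu)}\|g\|_{L^{q'}(\lambda^{1-q'})}\tag{1}$$
*holds with*
$$C(\mu,\lambda)=[\mu]^{\beta_{\mu_1}}[\lambda]^{\beta_{\lambda_1}}\big([\lambda][\lambda]_{\rm RH}\big)^{\beta_{\lambda_2}}.\tag{2}$$
*If $q\le p$ and $m\ge2$, it also holds with*
$$C(\mu,\lambda)=[\mu]^{\frac{rm}{p-r}}\big([\lambda][\lambda]_{\rm RH}\big)^{\beta_{\lambda_2}}.\tag{3}$$

The exponents are written out in Section 4. In general (2) and (3) are incomparable.

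The proof in [LLO] first bounds fractional sparse forms. That step uses Li's two-weight testing theorem [Li1], the Cascante–Ortega–Verbitsky formula and a lemma of Fackler and Hytönen [FH]. Three separate arguments follow. Two of them prove (2), for $p\le q$ and for $q\le p$, by iterating sparse operators through a chain of intermediate weights, with an extra step for the fractional part of $rm$. The third proves (3) from a Fefferman–Stein inequality for sparse operators, Buckley's theorem and the sharp self-improvement of $A_p$ weights. The later extensions [BZ, C] use similar methods, and I know of no simpler proof of the full theorem.

### What is new

Set
$$\gamma=\Big(\frac1p-\frac1q\Big)_+,\qquad\beta=\max\Big\{\frac{1-\gamma-1/s}{1-q/s},\frac1{q-r}\Big\},\qquad e_m=\begin{cases}\max\{\frac1r,\frac1{p-r}\},&m=1,\\ \frac1{p-r},&m\ge2.\end{cases}$$

**Theorem 1.** *Estimate (1) holds with*
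$$C(\mu,\lambda)=[\mu]^{e_m}\,\min\Big\{[\mu]^{\frac1{p-r}},[\lambda]^{\frac1{q-r}}\Big\}^{rm-1}\big([\lambda][\lambda]_{\rm RH}\big)^\beta.\tag{4}$$
*The implicit constant depends only on $n,m,p,q,r,s,\eta$, and it stays bounded as $r\downarrow1$ and $s\uparrow\infty$.*

The quantity (4) is at most (2) and at most (3), so Theorem 1 contains Theorem A. It also extends (3) to $p<q$. The uniformity in $r$ and $s$ is what the applications in [LLO, Section 6] require.

The proof uses only the inequalities of Hölder, Jensen and Minkowski, Lebesgue differentiation, and the dyadic maximal theorem. It needs no testing theorem, no self-improvement of weights, no intermediate weights and no iteration in $m$.

The idea is as follows. At each point, $|b-\langle b\rangle_Q|$ is bounded by a sum of oscillations along a chain of cubes. We move the power $rm$ inside this sum by one application of Jensen's inequality with slowly varying geometric weights. The chain can be numbered from the bottom, at a cost depending on $\mu$, or from the top, at a cost depending on $\lambda$. This choice produces the minimum in (4).

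For a linear operator $T$, let $T_b^mf(z)=T\big((b(z)-b)^mf\big)(z)$ be its $m$-th commutator with $b$.

**Theorem 2.** *Let $T$ be a Dini-continuous Calderón–Zygmund operator. Let $1<p<\infty$, $\kappa=\max\{1,\frac1{p-1}\}$, $\mu,\lambda\in A_p$ and $\nu=(\mu/\lambda)^{1/(pm)}$. Then*
$$\|T_b^m\|_{L^p(\mu)\to L^p(\lambda)}\lesssim\|b\|^m_{\mathrm{BMO}_\nu}\Big([\mu]_{A_p}[\lambda]_{A_p}\min\{[\mu]_{A_p},[\lambda]_{A_p}\}^{m-1}\Big)^\kappa.$$
*For the Hilbert transform $H$ and any $X,Y\ge1$, there are $\mu,\lambda,b$ with $[\mu]_{A_p}\simeq X$, $[\lambda]_{A_p}\simeq Y$, $\|b\|_{\mathrm{BMO}_\nu}\lesssim1$ and*
$$\|H_b^m\|_{L^p(\mu)\to L^p(\lambda)}\gtrsim\big(XY\min\{X,Y\}^{m-1}\big)^\kappa.$$

Consequently, a bound by $[\mu]_{A_p}^{a_1}[\lambda]_{A_p}^{a_2}$ holds for this class of operators if and only if
$$a_1\ge\kappa,\qquad a_2\ge\kappa,\qquad a_1+a_2\ge(m+1)\kappa.$$
The bound of [LOR1, LOR2] is the point $a_1=a_2=(m+1)\kappa/2$. The necessity of the last condition goes back to Chung, Pereyra and Pérez [CPP].

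For $m=1$, neither exponent of that bound can be lowered. For $m\ge2$ and every $p$, either one can be lowered at the expense of the other, so the bound is not sharp in the sense of [LLO]. This recovers [LLO, Theorem 1.2] and settles the range $p\in[\frac{1+3m}{2m},\frac{1+3m}{m+1}]$ left open there.

Sparse domination of commutators is a separate matter (see [LLO, Section 3] and [LL]), and we do not reprove it. It is not used for Theorem 1. For Theorem 2 we quote its published Calderón–Zygmund case.

## 2. Dyadic lemmas

In this section the letters $p,q,r$ are free parameters. All cubes belong to $\mathcal D(Q_0)$, the dyadic subcubes of a fixed cube $Q_0$. Infima of functions are essential infima. For a weight $w$, the maximal operator
$$M_wh=\sup_Q\frac{\chi_Q}{w(Q)}\int_Q|h|w$$
has norm at most $p'$ on $L^p(w)$ for $1<p<\infty$.

Put $o_Q=\langle|b-\langle b\rangle_Q|\rangle_Q$. The first lemma is a version of [LOR1, Lemma 5.1].

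**Lemma 3.** *Every $\eta$-sparse $\mathcal S\subseteq\mathcal D(Q_0)$ is contained in a family $\mathcal T\subseteq\mathcal D(Q_0)$ such that, for all $Q\in\mathcal T$,*
$$\sum_{P\in\mathcal T,\,P\subseteq Q}|P|\le\frac4\eta|Q|,\qquad|b-\langle b\rangle_Q|\chi_Q\le2^{n+1}\sum_{P\in\mathcal T,\,P\subseteq Q}o_P\chi_P\quad\text{a.e.}$$

*Proof.* Build a tree $\mathcal T$ with root $Q_0$. The children of $Q$ are the maximal dyadic cubes $P\subsetneq Q$ such that $P\in\mathcal S$ or $\langle|b-\langle b\rangle_Q|\rangle_P>2o_Q$. Then $\mathcal S\subseteq\mathcal T$, and the children of $Q$ outside $\mathcal S$ have total measure at most $|Q|/2$.

Let $\Sigma_k$ be the sum of the measures of $Q$ and of its first $k$ generations of descendants. Counting the descendants in $\mathcal S$ separately gives $\Sigma_{k+1}\le|Q|+\eta^{-1}|Q|+\Sigma_k/2$. This proves the first estimate.

By maximality, $|\langle b\rangle_P-\langle b\rangle_Q|\le2^{n+1}o_Q$ for every child $P$ of $Q$. Also $|b-\langle b\rangle_Q|\le2o_Q$ a.e. on the part of $Q$ outside its children. By the first estimate, almost every point lies in only finitely many cubes of $\mathcal T$. Telescoping gives the second estimate. ∎

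From now on, $P,Q,R$ range over a family $\mathcal T\subseteq\mathcal D(Q_0)$. Define
$$N_Q=\sum_{P\subseteq Q}\chi_P,\qquad d(P,Q)=\#\{R:P\subsetneq R\subseteq Q\},\qquad K(w)=\sup_Q\frac1{w(Q)}\sum_{P\subseteq Q}w(P).$$
For $P\subseteq Q$ we have $N_Q=N_P+d(P,Q)$ on $P$. We assume $K(1)\le4/\eta$, a property inherited by subfamilies. The following facts are standard.

**Lemma 4.** *Let $w$ be a weight and $h\ge0$.*

(a) $\sum_Pw(P)\inf_Ph\le K(w)\int hw$.

(b) $\sum_{P\subseteq Q}\langle h\rangle_P^\rho|P|\le K(1)(\rho')^\rho\int_Qh^\rho$ *for* $1<\rho<\infty$.

(c) *If $\theta>0$ and $\langle w\rangle_P\langle w^{-1/\theta}\rangle_P^\theta\le L$ for all $P$, then $K(w)\le4K(1)L$.*

(d) $\int_Qe^{N_Q/(3K(w))}w\le2w(Q)$.

*Proof.* (a) The maximal cubes with $\inf_Ph>a$ are disjoint and lie, up to null sets, in $\{h>a\}$. Hence $\sum_{P:\,\inf_Ph>a}w(P)\le K(w)\,w(\{h>a\})$. Integrate over $a>0$.

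(b) Apply (a) with $w=1$ to the $\rho$-th power of the dyadic maximal function of $h\chi_Q$.

(c) Jensen's inequality gives $\langle w\rangle_P\le L\langle w^{-1/\theta}\rangle_P^{-\theta}\le L\langle w^{1/2}\rangle_P^2$. Apply (b) with $\rho=2$.

(d) Write $K=K(w)\ge1$. The number $\binom{N_Q(z)}k$ counts the chains $Q\supseteq P_1\supsetneq\dots\supsetneq P_k\ni z$. Summing over $P_k,\dots,P_1$ in turn gives $\int_Q\binom{N_Q}kw\le K^kw(Q)$. By the binomial theorem, $\int_Q(1+\frac1{2K})^{N_Q}w\le2w(Q)$. Finally, $e^{1/(3K)}\le1+\frac1{2K}$. ∎

By (d), a maximal function absorbs a small exponential of $N_Q$.

**Lemma 5.** *Let $0<r<p<\infty$, $\theta=\frac1r-\frac1p$ and $\varepsilon=\theta/(6K(w))$. For every $h\ge0$ there is $h^*\ge0$ such that*
$$\|h^*\|_{L^p(w)}\lesssim\|hw^{-\theta}\|_p,\qquad\|e^{\varepsilon N_Q}h\chi_Q\|_r\le w(Q)^{1/r}\inf_Qh^*\quad\text{for all }Q.$$

*Proof.* Put $\frac1a=\frac1p+\frac\theta2$, $\varphi=hw^{-1/r}$ and $h^*=2^{\theta/2}M_w(\varphi^a)^{1/a}$. The first estimate is the maximal theorem, since $a<p$. The second follows from Lemma 4(d) and Hölder's inequality:
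$$\|e^{\varepsilon N_Q}h\chi_Q\|_r\le\Big(\int_Qe^{2\varepsilon N_Q/\theta}w\Big)^{\theta/2}\Big(\int_Q\varphi^aw\Big)^{1/a}.\qquad∎$$

The last lemma is the weighted bound for sparse forms without a symbol. The estimate is known in other formulations [BFP, Li1, FH, LLO]. We prove it directly, by sorting cubes according to their local characteristic as in [LPR], and then using parallel stopping cubes as in [H].

**Lemma 6.** *Let $1<p\le q<\infty$ and $x,y>0$. Let $u,v$ be weights with $u^xv^y=1$ and $W_Q:=\langle u\rangle_Q^x\langle v\rangle_Q^y\le W$ for all $Q$. Put $\pi(Q)=u(Q)^{1/p}v(Q)^{1/q'}$. Then, for $F,G\ge0$,*
$$\sum_QW_Q\,\pi(Q)\inf_QF\,\inf_QG\lesssim W^{1+\max\{\frac1{qx},\frac1{p'y}\}}\|F\|_{L^p(u)}\|G\|_{L^{q'}(v)}.$$

*Proof.* Hölder's inequality gives $W_Q\ge1$. Split $\mathcal T$ into the subfamilies on which $2^{-k-1}W<W_Q\le2^{-k}W$. The claimed bounds for these subfamilies form a geometric series. So we may assume $W/2<W_Q\le W$ for all $Q$.

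We first show that
$$\sum_{Q\subseteq R}\pi(Q)\lesssim\pi(R).\tag{5}$$
Let $\theta=\frac12\min\{\frac1{px},\frac1{q'y}\}$. Multiplying by $(2W_R/W_Q)^\theta\ge1$ gives
$$\frac{\pi(Q)}{\pi(R)}\le2^\theta\Big(\frac{u(Q)}{u(R)}\Big)^{\frac1p-\theta x}\Big(\frac{v(Q)}{v(R)}\Big)^{\frac1{q'}-\theta y}\Big(\frac{|Q|}{|R|}\Big)^{\theta(x+y)}.$$
The three exponents are positive, and their sum is at least $1$. The cubes $Q\subseteq R$ with $d(Q,R)=k$ are disjoint and lie in $\{N_R>k\}$. By Lemma 4(d), this set has measure at most $2e^{-k/(3K(1))}|R|$. By Hölder's inequality, the sum of $\pi(Q)/\pi(R)$ over these cubes therefore decays geometrically in $k$. This proves (5).

Normalize both norms to $1$, and round $F$ and $G$ up so that they take values in $\{0\}\cup2^{\mathbb Z}$. Put
$$A_R=u(R)^{1/p}\inf_RF\le2,\qquad B_R=v(R)^{1/q'}\inf_RG\le2.$$
Since $q\ge p$ and $p'\ge q'$, Lemma 4(a) and (c) give
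$$\sum_RA_R^q\lesssim\sum_RA_R^p\lesssim W^{1/x},\qquad\sum_RB_R^{p'}\lesssim\sum_RB_R^{q'}\lesssim W^{1/y}.$$

Let $\mathcal F$ consist of the cubes $R$ such that $\inf_RF>\inf_{R'}F$ for every $R'\in\mathcal T$ with $R'\supsetneq R$. Define $\mathcal G$ from $G$ in the same way. Along a chain in $\mathcal F$ the infima at least double, so $\sum_{R\in\mathcal F}(\inf_RF)^p\chi_R\le2F^p$ a.e. Hence $\sum_{\mathcal F}A_R^p\lesssim1$, and likewise $\sum_{\mathcal G}B_R^{q'}\lesssim1$.

Assign to each $Q$ the largest $R\supseteq Q$ on which both infima are the same as on $Q$. Then $R\in\mathcal F\cup\mathcal G$. By (5), the sum in the lemma is $\lesssim W\sum_{\mathcal F\cup\mathcal G}A_RB_R$. Finally,
$$\sum_{\mathcal F\cup\mathcal G}A_RB_R\le\|A\|_{\ell^p(\mathcal F)}\|B\|_{\ell^{p'}}+\|A\|_{\ell^q}\|B\|_{\ell^{q'}(\mathcal G)}\lesssim W^{\frac1{p'y}}+W^{\frac1{qx}}.\qquad∎$$

## 3. Proof of Theorem 1

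We may assume $f,g\ge0$ and $\|f\|_{L^p(\mu)}=\|g\|_{L^{q'}(\lambda^{1-q'})}=\|b\|_*=1$. By monotone convergence we may take $\mathcal S$ finite, and hence contained in some $\mathcal D(Q_0)$. Let $\mathcal T$ be given by Lemma 3.

Put
$$\ell=rm,\qquad p_0=\min\{p,q\},\qquad x=\frac1r-\frac1q,\qquad y=\frac1q-\frac1s,\qquad\frac1{r_0}=\frac1r+\gamma=\frac1{p_0}+x,$$
and
$$\sigma=\mu^{-\frac r{p-r}},\qquad\tau=\lambda^{-\frac r{q-r}},\qquad v=\lambda^{(s/q)'}.$$
Then $\sigma^{\frac1p-\frac1r}=\mu^{1/p}$ and $\tau^{-x}=v^y=\lambda^{1/q}$. By Lemma 4(c),
$$K(\sigma)\lesssim[\mu]^{\frac r{p-r}},\qquad K(\tau)\lesssim[\lambda]^{\frac r{q-r}}.\tag{6}$$
Write $D=\min\{K(\sigma),K(\tau)\}\ge1$.

Let $\psi=\nu$ if $p\le q$, and $\psi=\nu M_\nu^\#b$ if $q<p$. The hypothesis on $b$ enters only through the inequalities
$$o_P|P|\le\psi(P)^{1+\gamma/m},\qquad\|\varphi\,\psi^{m+\gamma}\lambda^{1/q}\|_{p_0}\le\|\varphi\|_{L^p(\mu)}\quad\text{for all }\varphi.\tag{7}$$
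The first is immediate from the definitions. If $p\le q$, the second holds because $\psi^{m+\gamma}\lambda^{1/q}=\mu^{1/p}$. If $q<p$, then $\psi^m\lambda^{1/q}=(\nu^{1/t}M_\nu^\#b)^m\mu^{1/p}$, and it follows from Hölder's inequality with $\frac1q=\frac mt+\frac1p$.

### Step 1. A majorant built from $f$

Apply Lemma 5 to $f$, with exponents $r<p$ and weight $\sigma$. We obtain $\varepsilon\simeq1/K(\sigma)$ and $f^*$ with $\|f^*\|_{L^p(\sigma)}\lesssim1$ and
$$\int_Pe^{r\varepsilon N_P}f^r\le c_P|P|,\qquad\text{where }c_P=\langle\sigma\rangle_P\inf_P(f^*)^r.\tag{8}$$
Set $\Phi=\sum_Pc_P\chi_P$ if $m=1$, and $\Phi=\sup_Pc_P\chi_P$ if $m\ge2$. We claim that
$$\|\Phi^{1/r}\|_{L^p(\mu)}\lesssim[\mu]^{e_m}.\tag{9}$$

Write $a=p/r$. If $m\ge2$, then Lemma 4(a) and (6) give
$$\int\Phi^a\mu\le\sum_Pc_P^a\mu(P)\le[\mu]\sum_P\sigma(P)\inf_P(f^*)^p\lesssim[\mu]^{\frac p{p-r}}.$$
If $m=1$, take $\varphi\ge0$ of norm one in $L^{a'}(\mu)$. Apply Lemma 6 with both Lebesgue exponents equal to $a$, weights $\sigma,\mu$, powers $\frac1{a'},\frac1a$, and $W=[\mu]^{1/a}$. It gives
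$$\int\Phi\varphi\mu\le\sum_P\langle\sigma\rangle_P\,\mu(P)\inf_P(f^*)^r\inf_PM_\mu\varphi\lesssim[\mu]^{\max\{1,\frac1{a-1}\}}=[\mu]^{re_1}.$$
This proves (9).

Now apply Lemma 5 to $h=\Phi^{1/r}\psi^{m+\gamma}$, with exponents $r_0<p_0$ and weight $\tau$. By (7) and (9), we obtain $\delta\simeq1/K(\tau)$ and $h^*$ such that
$$\|h^*\|_{L^{p_0}(\tau)}\lesssim[\mu]^{e_m},\qquad\|e^{\delta N_Q}h\chi_Q\|_{r_0}\le\tau(Q)^{1/r_0}\inf_Qh^*.\tag{10}$$

### Step 2. Removing the symbol

We show that, for every $Q$,
$$\big\||b-\langle b\rangle_Q|^mf\chi_Q\big\|_r\lesssim D^{m-1/r}\,\|e^{\delta N_Q}h\chi_Q\|_{r_0}.\tag{11}$$

For $P\subseteq Q$ put $\omega_P=e^{\varepsilon N_P+\delta d(P,Q)}\ge1$. For a.e. $z\in Q$, the cubes $P\subseteq Q$ containing $z$ form a finite chain. The integers $N_P(z)$ number this chain from the bottom, and the integers $d(P,Q)$ number it from the top. Using the better of the two numberings,
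$$\sum_{P\subseteq Q}\omega_P^{-1/m}\chi_P\le\sum_{j\ge0}e^{-j\max\{\varepsilon,\delta\}/m}\lesssim D.$$

Jensen's inequality says that $(\sum a_j)^\ell\le(\sum t_j)^{\ell-1}\sum t_j^{1-\ell}a_j^\ell$ for $a_j\ge0$ and $t_j>0$. Apply it to the sum in Lemma 3 with $t_P=\omega_P^{-1/m}$. Since $t_P^{1-\ell}\le\omega_P^r$, we get
$$|b-\langle b\rangle_Q|^\ell\chi_Q\lesssim D^{\ell-1}\sum_{P\subseteq Q}o_P^\ell\,\omega_P^r\chi_P.$$

Put $\xi_P=e^{r\delta d(P,Q)}c_P$ and $\rho=(m+\gamma)r_0$. Since $r\ge1$ and $0\le\gamma<1$, we have $\rho\ge\frac{m+\gamma}{1+\gamma}\ge\frac{m+1}2$. By (7), $o_P^\ell|P|\le(\langle\psi\rangle_P^\rho|P|)^{r/r_0}$. Integrating the last display against $f^r$ and using (8) therefore gives
$$\int_Q|b-\langle b\rangle_Q|^\ell f^r\lesssim D^{\ell-1}\Sigma,\qquad\text{where }\Sigma=\sum_{P\subseteq Q}\xi_P\big(\langle\psi\rangle_P^\rho|P|\big)^{r/r_0}.$$

Let $\Xi=e^{r\delta N_Q}\Phi$, and note that $r/r_0\ge1$.

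If $m=1$, then $\sum_{P\subseteq Q}\xi_P\chi_P\le\Xi$. Use $\langle\psi\rangle_P^\rho|P|\le\int_P\psi^\rho$, and then Minkowski's integral inequality with exponent $r/r_0$:
$$\Sigma^{r_0/r}\le\int_Q\Big(\sum_{P\subseteq Q}\xi_P\chi_P\Big)^{r_0/r}\psi^\rho\le\int_Q\Xi^{r_0/r}\psi^\rho.$$

If $m\ge2$, then $\xi_P\le\Xi$ on $P$ and $\rho\ge\frac32$. Subadditivity of the power $r_0/r$ and Lemma 4(b) give
$$\Sigma^{r_0/r}\le\sum_{P\subseteq Q}\big\langle\Xi^{r_0/(r\rho)}\psi\big\rangle_P^\rho|P|\lesssim\int_Q\Xi^{r_0/r}\psi^\rho.$$

Since $\Xi^{r_0/r}\psi^\rho=(e^{\delta N_Q}h)^{r_0}$, this proves (11).

### Step 3. Summation

Apply Lemma 5 to $g$, with exponents $s'<q'$ and weight $v$, and drop the exponential factor. We obtain $g^*$ with
$$\|g^*\|_{L^{q'}(v)}\lesssim\|g\lambda^{-1/q}\|_{q'}=1,\qquad\|g\chi_Q\|_{s'}\le v(Q)^{1/s'}\inf_Qg^*.$$
Recall that $\frac1{r_0}=x+\frac1{p_0}$ and $\frac1{s'}=y+\frac1{q'}$. By (10) and (11),
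$$\begin{aligned}\mathcal B^m_{\mathcal S,b,r,s}(f,g)&=\sum_{Q\in\mathcal S}\big\||b-\langle b\rangle_Q|^mf\chi_Q\big\|_r\,\|g\chi_Q\|_{s'}\,|Q|^{-x-y}\\&\lesssim D^{m-1/r}\sum_Q\langle\tau\rangle_Q^x\langle v\rangle_Q^y\;\tau(Q)^{1/p_0}v(Q)^{1/q'}\inf_Qh^*\,\inf_Qg^*.\end{aligned}$$
We have $\tau^xv^y=1$ and $\langle\tau\rangle_Q^x\langle v\rangle_Q^y\le([\lambda][\lambda]_{\rm RH})^{1/q}$. Moreover,
$$\frac1q\Big(1+\frac1{qx}\Big)=\frac1{q-r},\qquad\frac1q\Big(1+\frac1{p_0'y}\Big)=\frac{1-\gamma-1/s}{1-q/s}.$$
So Lemma 6, with exponents $p_0\le q$, gives
$$\mathcal B^m_{\mathcal S,b,r,s}(f,g)\lesssim D^{m-1/r}\,[\mu]^{e_m}\big([\lambda][\lambda]_{\rm RH}\big)^\beta.$$
Together with (6), this is (4).

For fixed $n,m,p,q,\eta$, every constant above is locally bounded as a function of $(r,1/s)$ on the set $1\le r<\min\{p,q\}$, $0\le1/s<1/\max\{p,q\}$. This set includes $r=1$ and $s=\infty$, which gives the stated uniformity. ∎

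## 4. Theorem 1 contains Theorem A

Let $\ell=rm$, $\{\ell\}=\ell-\lfloor\ell\rfloor$ and
$$E_*=\max\Big\{\frac{1-\alpha_+}{r-\alpha p},\frac1{(1+\alpha)p-r}\Big\},\qquad E_j=\max\Big\{\frac{1-\alpha_+}{r+jq\alpha},\frac1{(1-j\alpha)q-r}\Big\}.$$
With sums over $1\le j\le\lfloor\ell\rfloor-1$, the exponents of [LLO] are
$$\beta_{\mu_1}=e_1+\Big(1-\frac1\ell\Big)\{\ell\}E_*+\frac qp\sum_j\frac j\ell E_j,\qquad\beta_{\lambda_1}=\frac p{q\ell}\{\ell\}E_*+\sum_j\Big(1-\frac j\ell\Big)E_j,$$
$$\beta_{\lambda_2}=\max\Big\{\frac{1-\alpha/r-1/s}{1-q/s},\frac1{q-r}\Big\}.$$

Since $\gamma\ge\alpha/r$, we have $\beta\le\beta_{\lambda_2}$. Let $L$ denote the minimum in (4). For $m\ge2$, the inequality $L\le[\mu]^{1/(p-r)}$ shows that (4) is at most (3).

For (2), the identity $\ell\alpha=\frac rp-\frac rq$ gives
$$(p-r)\Big(1-\frac1\ell\Big)+(q-r)\frac p{q\ell}=(1+\alpha)p-r,$$
$$(p-r)\frac{qj}{p\ell}+(q-r)\Big(1-\frac j\ell\Big)=(1-j\alpha)q-r.$$
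Both quantities are positive. Bounding $E_*$ and $E_j$ below by their second entries, we get
$$(p-r)(\beta_{\mu_1}-e_1)+(q-r)\beta_{\lambda_1}\ge\{\ell\}+\lfloor\ell\rfloor-1=\ell-1.$$
Since $[\mu]\ge L^{p-r}$, $[\lambda]\ge L^{q-r}$ and $L\ge1$, it follows that $[\mu]^{\beta_{\mu_1}}[\lambda]^{\beta_{\lambda_1}}\ge[\mu]^{e_1}L^{\ell-1}$. As $e_m\le e_1$, the quantity (4) is at most (2). ∎

## 5. Proof of Theorem 2

The substitution $(p,\mu,\lambda)\mapsto(p',\lambda^{1-p'},\mu^{1-p'})$ preserves $\nu$ and interchanges the quantities $[\mu]_{A_p}^\kappa$ and $[\lambda]_{A_p}^\kappa$. We use this duality in both parts.

**Upper bound.** We quote the following result, due to [LOR1] for $m=1$ and to [IR] in general. For bounded, compactly supported $f$ there are $3^n$ dyadic sparse families $\mathcal S_j$ such that, almost everywhere,
$$|T_b^mf|\lesssim\sum_j\sum_{Q\in\mathcal S_j}\sum_{k=0}^m|b-\langle b\rangle_Q|^{m-k}\big\langle|b-\langle b\rangle_Q|^k|f|\big\rangle_Q\chi_Q.$$
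As observed in [LLO], the inequality $A^{m-k}B^k\le A^m+B^m$ then gives
$$\int|T_b^mf||g|\lesssim\sum_j\big(\mathcal B^m_{\mathcal S_j,b,1,\infty}(f,g)+\mathcal B^m_{\mathcal S_j,b,1,\infty}(g,f)\big).$$
For $p=q$, $r=1$ and $s=\infty$ we have $\beta=\kappa$, $e_m\le\kappa$ and $\frac1{p-1}\le\kappa$. Apply Theorem 1 to the first form directly, and to the second after the dual substitution.

**Lower bound.** The adjoint of $H_b^m$ is $\pm H_b^m$ for real $b$, so we may assume $p\le2$. Let $0<c\le\min\{\frac14,\frac1{p'}\}$ be a small constant, to be fixed below. Put
$$\varepsilon=cX^{-\kappa},\qquad\delta=cY^{-\kappa},\qquad\xi=\min\{\varepsilon,\delta\},\qquad\theta=\frac{\delta-\varepsilon}m.$$
On $\mathbb R$ take
$$\mu(z)=|z|^{p-1-p\varepsilon},\qquad\lambda(z)=|z|^{p-1-p\delta},\qquad b(z)=\int_{|z|}^1u^{\theta-1}\,du.$$
The usual computation for power weights gives $[\mu]_{A_p}\simeq\varepsilon^{1-p}\simeq X$ and $[\lambda]_{A_p}\simeq Y$. Also $\nu=|z|^\theta$ with $|\theta|\le\frac14$, and
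$$b(zu)-b(z)=z^\theta b(u)\qquad(z>0).\tag{12}$$

By (12), it suffices to check the $\mathrm{BMO}_\nu$ condition on intervals $I$ with $\sup_I|z|=1$. There $0\le b\le4|z|^{-1/4}$ and $\nu\ge|z|^{1/4}$, so $\int_I|b|\lesssim|I|\lesssim\nu(I)$. Thus $\|b\|_{\mathrm{BMO}_\nu}\lesssim1$.

Let $f(z)=z^{\varepsilon+\xi-1}\chi_{(0,1)}(z)$. For $0<z<1$, a change of variables and (12) give
$$|H_b^mf(-z)|=\frac{z^{\delta+\xi-1}}\pi\,\Big|\int_0^{1/z}\frac{b(u)^mu^{\varepsilon+\xi-1}}{1+u}\,du\Big|.$$
(To work with bounded functions, truncate $f$ near $0$ and use Fatou's lemma.)

For $u>1$ we have $|b(u)|\le u^{|\theta|}\log u$. So this part of the integral is at most $\int_1^\infty u^{-5/4}\log^mu\,du$ in absolute value, independently of $c$.

On $(0,1)$ we have $b\ge0$ and $1+u\le2$. Integrating by parts $m$ times gives
$$\int_0^1b(u)^mu^{\varepsilon+\xi-1}\,du=\frac{m!}{\prod_{j=0}^m(\varepsilon+\xi+j\theta)}\ge\frac{m!}{(2c)^{m+1}}\big(XY\min\{X,Y\}^{m-1}\big)^\kappa.$$
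Here the factors in the denominator are positive, which makes the boundary terms vanish. They run monotonically from $\varepsilon+\xi\le2\varepsilon$ to $\delta+\xi\le2\delta$, which gives the inequality.

Fix $c=c(m,p)$ so small that the part over $(0,1)$ is at least twice the bound for the rest. Then
$$|H_b^mf(-z)|\gtrsim\big(XY\min\{X,Y\}^{m-1}\big)^\kappa z^{\delta+\xi-1},\qquad0<z<1.$$
Finally, $\lambda$ is even and
$$\|z^{\delta+\xi-1}\chi_{(0,1)}\|_{L^p(\lambda)}=(p\xi)^{-1/p}=\|f\|_{L^p(\mu)}.$$
The lower bound follows. ∎
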